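\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\title{Getting a handle on head moves\\ {\Large A short proof that local head moves connect the tiers of phylogenetic network space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A head move rearranges a phylogenetic network by reattaching the lower end of one edge. Janssen proved that distance-2 head moves connect any two binary networks with the same leaves and the same number $k>0$ of reticulations. We give a short, self-contained proof of this theorem. It slides one head until an edge can be removed from the top of the network, and then applies induction. For networks with $n\geq 2$ leaves, the same proof shows that $4n+4k-9$ unrestricted head moves always suffice, which improves Janssen's bound of $6n+6k-4$.
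\end{abstract}

\section{Introduction}
Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. A common way to find a network that fits the data is to start with any network and to change it in small steps, called rearrangement moves. Such a search can only be relied on if the moves connect the space being searched. The same requirement arises when networks are sampled with a Markov chain \citep{sampling}.

For rooted networks, connectivity results are known for rSPR and rNNI moves \citep{gambette}, for SNPR moves \citep{bordewich} and for tail moves \citep{tail}. Head moves are more restricted, because only edges that enter a reticulation can be moved. Nevertheless, \citet{heading} showed that they connect every \emph{tier} with $k>0$, that is, the set of networks with a given leaf set and $k$ reticulations. His main theorem says that this holds even if a head may only travel over distance 2 \citep[see also][]{thesis}.

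Janssen's proof turns the reticulations into triangles, carries these to the root, and stacks and orients them there. One triangle is then sent through the remaining tree to imitate SPR moves, which are known to connect tree space. Finally, each step is replaced by distance-2 moves; this includes a six-move sequence that takes a head past its own tail. The two other connectivity proofs in that paper are case analyses that do not give local moves. Collecting the reticulations near the root and then rearranging a tree is also the method used for rNNI moves on tree-based networks \citep{efm} and on orchard networks \citep{orchard}.

The proof given here removes one reticulation or one leaf at a time. It does not transport triangles, does not take a head past its own tail, and does not use the connectivity of tree space or any other earlier theorem. Two of its ingredients have precedents. Working with a highest reticulation, and letting its head hop along the side branches of a path, are ideas from \citet[Section~4.2]{heading}.\footnote{Section numbers, bounds and descriptions of proofs from that paper refer to its arXiv version of October 2018.} Edges that run from the top of a network to the pendant edge of a leaf also occur in the proof of \citet{efm}.

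After the definitions in Section~\ref{sec:prelim}, we prove the theorem in Section~\ref{sec:conn} (Theorem~\ref{thm:main}). In Section~\ref{sec:diam} we count the moves in the proof to bound the diameter.

\section{Preliminaries}\label{sec:prelim}
\subsection{Phylogenetic networks}

\begin{definition}
A \emph{(binary phylogenetic) network} on a finite nonempty set $X$ is a finite directed acyclic graph without parallel edges whose nodes are of four types, given by their indegree and outdegree: a single \emph{root} $(0,1)$, \emph{split nodes} $(1,2)$, \emph{reticulations} $(2,1)$, and \emph{leaves} $(1,0)$. The leaves are labelled bijectively by $X$. A \emph{tree} is a network without reticulations.
\end{definition}

We identify networks that are isomorphic by a map preserving the labels. Throughout, $n$ is the number of leaves and $k$ is the number of reticulations. Comparing the sums of the indegrees and the outdegrees shows that there are $n+k-1$ split nodes and $2n+3k-1$ edges.

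A node $u$ is \emph{above} $v$ if there is a directed path, possibly of length zero, from $u$ to $v$. A reticulation is \emph{highest} if no other reticulation is above it. We call the child of the root the \emph{top node}, and the edge entering it the \emph{root edge}. The top node is above every node except the root, so by acyclicity it is never a reticulation.

\subsection{Rearrangement moves}
We use the same moves and the same notion of distance as \citet{heading}.

\begin{definition}
Let $e=(p,v)$ be an edge entering a reticulation, and let $f$ be another edge. The \emph{head move} of $e$ to $f$ deletes $e$, subdivides $f$ with a new node $v'$, suppresses $v$, and adds the edge $(p,v')$. The result is required to be a network. The move is a \emph{distance-$d$ head move} if, just before $v$ is suppressed, $v$ and $v'$ are joined by an undirected path with at most $d+1$ edges.
\end{definition}

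Here subdividing $(s,t)$ with $v'$ means replacing it by $(s,v')$ and $(v',t)$, and suppressing is the inverse operation.

\subsubsection{Validity of moves}
We will move the same head many times in a row, so we describe all its positions in one fixed graph. Let $v$ be a reticulation of a network $N$, with parents $p$ and $u$ and child $z$. The edge $(p,v)$ is \emph{movable} if $(u,z)$ is not an edge of $N$. In that case we can \emph{detach} it, by deleting $(p,v)$ and suppressing $v$. This gives an acyclic graph $G$ without parallel edges, in which $p$ is still a node.

For an edge $f=(s,t)$ of $G$, let $G[f]$ be obtained by subdividing $f$ and adding an edge from $p$ to the new node. We call $f$ \emph{admissible} if $s\neq p$ and $t$ is not above $p$. In particular, $(u,z)$ is admissible and $N=G[(u,z)]$. Two edges of $G$ are \emph{close} if an endpoint of one is equal or adjacent to an endpoint of the other.

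\begin{lemma}\label{lem:valid}
Let $f$ and $g$ be distinct admissible edges of $G$. Then $G[f]$ and $G[g]$ are networks that differ by one head move. If $f$ and $g$ are close, this is a distance-2 head move.
\end{lemma}
\begin{proof}
Write $f=(s,t)$. The nodes of $G[f]$ have the required degrees. There are no parallel edges because $s\neq p$, and there are no cycles because $t$ is not above $p$. The same applies to $G[g]$. Moving the added edge of $G[f]$ to $g$ gives $G[g]$, and the graph just before the suppression is $G$ with both $f$ and $g$ subdivided. If $f$ and $g$ are close, a path with at most three edges joins the two subdividing nodes.
\end{proof}

\begin{definition}
We call the change from $G[f]$ to $G[g]$ a \emph{slide} if there are admissible edges $f=f_0,f_1,\ldots,f_\ell=g$, with $\ell\geq0$, such that consecutive edges are close.
\end{definition}

By Lemma~\ref{lem:valid}, a slide can be carried out by a sequence of distance-2 head moves, or by at most one unrestricted head move.

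\subsection{Phylogenetic network spaces}
\emph{Tier-$k$} on $X$ is the set of networks on $X$ with $k$ reticulations. We write $N\sim N'$ if a sequence of distance-2 head moves turns $N$ into $N'$. A head move is undone by moving the head back over the same distance, so $\sim$ is an equivalence relation.

\citet{heading} assumes that $n\geq2$. The following observation is only needed to include $n=1$ as well.

\begin{observation}\label{obs:small}
If $n=1$, then tier-1 is empty and tier-2 consists of one network.
\end{observation}
\begin{proof}
There are $k$ split nodes, and both parents of a highest reticulation $v$ are split nodes. So $k\neq1$. If $k=2$, these parents are the top node $c$ and a child $p$ of $c$. The other reticulation must then have parents $p$ and $v$, and its child is the leaf.
\end{proof}

\section{Connectivity}\label{sec:conn}
\subsection{Handles}
The induction uses two ways of enlarging a network. One adds a reticulation and the other adds a leaf.

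\begin{definition}
Let $M$ be a network with root $c$. Add a new root $\rho$ and the edge $(\rho,c)$, and then do one of the following.
\begin{itemize}
\item Subdivide an edge $f$ of $M$, other than its root edge, with a node $v$, and add the edge $(c,v)$. This gives a network $M^f$. If $f$ enters the leaf $x$, we also write $M^x$.
\item Add a new leaf $x$ and the edge $(c,x)$. This gives a network $M+x$.
\end{itemize}
A \emph{handle} of a network is a movable edge whose tail is the top node.
\end{definition}

The edge $(c,v)$ is a handle of $M^f$. Conversely, every network with a handle has the form $M^f$: to obtain $M$, detach the handle and delete the root.

\begin{lemma}\label{lem:handle}
Any two networks $M^f$ and $M^g$ with the same $M$ differ by a slide.
\end{lemma}
\begin{proof}
Detach the handle. The admissible edges are all edges of $M$ except its root edge. They form a connected graph, since each can be reached from the top node of $M$.
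\end{proof}

\begin{lemma}\label{lem:lift}
If a head move turns $M$ into $M'$, then a head move turns $M^x$ into $M'^x$ for each leaf $x$, and a head move turns $M+x$ into $M'+x$ for each new label $x$. The same holds for distance-2 head moves.
\end{lemma}
\begin{proof}
Both enlarged networks contain an intact copy of $M$, with new edges attached only at its root and possibly at one leaf. For $M^x$, regard the old leaf $x$ as the node $v$, with a new leaf $x$ below it. A head move in $M$ removes neither the root nor a leaf, so we can perform it in this copy. The additional edges cannot increase its distance.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $N$ be a network with $k\geq1$ and $(n,k)\neq(1,2)$. Then one slide turns $N$ into a network with a handle.
\end{lemma}
\begin{proof}
Let $v$ be a highest reticulation, and let $z$ be its child. We can name the parents $p$ and $u$ of $v$ so that
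\[
(p,v)\text{ is movable and }p\text{ is not above }u.
\]
Indeed, if some parent of $v$ is also a parent of $z$, call it $p$. Then $u$ cannot be a third parent of $z$, and neither of the children $v,z$ of $p$ is above $u$. Otherwise both edges entering $v$ are movable, and we let $p$ be a parent that is not above the other.

Detach $(p,v)$ to obtain $G$. No reticulation is above $p$, so the nodes above $p$ form a single path $\rho,t_1,\ldots,t_m$, where $\rho$ is the root, $t_1=c$ is the top node, and $t_m=p$. We have $m\geq2$, because $c$ is above $u$. For $1\leq i<m$, let $g_i$ be the edge of $G$ that leaves this path at the split node $t_i$. Let $R$ be the set of edges that lie on a directed path starting with some $g_i$.

No such path returns to a node above $p$, so all edges of $R$ are admissible. Consecutive edges of a directed path are close, and so are $g_i$ and $g_{i+1}$. Hence the head can slide between any two edges of $R$. Its initial position $(u,z)$ belongs to $R$: a directed path from $c$ ending with $(u,z)$ must leave $t_1,\ldots,t_m$, and it cannot do so at $p$, which is not above $u$.

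Write $g_1=(c,w)$. If $(p,w)$ is not an edge of $G$, slide the head to $g_1$. The new reticulation $v'$ has parents $c$ and $p$ and child $w$, so $(c,v')$ is a handle.

If $(p,w)$ is an edge of $G$, then $w$ is already a reticulation with parents $c$ and $p$. Let $y$ be its child, and slide the head to any edge of $R$ other than $(c,w)$ and $(w,y)$. Such an edge exists unless $m=2$ and $y$ is a leaf; but then $\rho,c,p,w,y$ are all the nodes of $G$, which is the excluded case $(n,k)=(1,2)$. After the slide, the children of $p$ are $w$ and the new reticulation. Thus $(p,y)$ is not an edge, and $(c,w)$ is a handle.
\end{proof}

\subsection{Tier-1}
The last reticulation cannot be removed, because trees admit no head moves. Instead, we use its handle to bring a leaf to the top (Figure~\ref{fig:leaf}).

\begin{lemma}\label{lem:leaf}
Let $T$ be a tree on $X$ with $n\geq3$, and let $x$ be a leaf that is not a child of the top node of $T$. Then one slide turns $T^x$ into $M+x$, where $M$ is a tier-1 network on $X\setminus\{x\}$ with a handle.
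\end{lemma}
\begin{proof}
Let $(c,d)$ be the root edge of $T$, and let $p\neq d$ be the parent of $x$ in $T$. As $T$ is a tree, $d$ has a child $w$ that is not above $p$. The reticulation $v$ of $T^x$ has parents $c$ and $p$ and child $x$. Detach the movable edge $(p,v)$. Its position $(c,x)$ is close to the admissible edge $(d,w)$, so we can slide the head to $(d,w)$. Now $x$ is a child of $c$, and the network has the form $M+x$. The edge from $d$ to the new reticulation is movable because $w$ has only one parent, so it is a handle of $M$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85,every node/.style={inner sep=2pt}]
\begin{scope}
\node (r) at (0,1) {$\rho$};
\node (c) at (0,0) {$c$};
\node (d) at (1,-0.7) {$d$};
\node (p) at (0.3,-1.7) {$p$};
\node (v) at (-1,-2.3) {$v$};
\node (x) at (-1.4,-3.3) {$x$};
\node (w) at (2.3,-3.3) {$w$};
\draw[->] (r)--(c); \draw[->] (c)--(d); \draw[->] (c)--(v);
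\draw[->] (v)--(x); \draw[->] (d)--(w); \draw[->] (p)--(0.4,-2.8);
\draw[->,thick,dotted] (d)--(p);
\draw[->,very thick,orange] (p)--(v);
\end{scope}
\node at (3.7,-1.2) {$\Longrightarrow$};
\begin{scope}[xshift=6.6cm]
\node (r) at (0,1) {$\rho$};
\node (c) at (0,0) {$c$};
\node (d) at (1,-0.7) {$d$};
\node (p) at (0.3,-1.7) {$p$};
\node (v) at (1.8,-2.3) {$v'$};
\node (x) at (-1.4,-3.3) {$x$};
\node (w) at (2.3,-3.3) {$w$};
\draw[->] (r)--(c); \draw[->] (c)--(d); \draw[->] (c)--(x);
\draw[->] (d)--(v); \draw[->] (v)--(w); \draw[->] (p)--(0.4,-2.8);
\draw[->,thick,dotted] (d)--(p);
\draw[->,very thick,orange] (p)--(v);
\end{scope}
\end{tikzpicture}
\caption{The distance-2 head move from $T^x$ (left) to $M+x$ (right) in Lemma~\ref{lem:leaf}. The moving edge is orange, and the dotted arrow stands for a directed path.}
\label{fig:leaf}
\end{figure}

\begin{proposition}\label{prop:one}
If $N$ and $N'$ are tier-1 networks on $X$, then $N\sim N'$.
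\end{proposition}
\begin{proof}
We use induction on $n$, which is at least $2$ by Observation~\ref{obs:small}. By Lemma~\ref{lem:key}, we may assume that $N=T^f$ and $N'=T'^g$ for trees $T$ and $T'$. If $n=2$, then $T=T'$ and Lemma~\ref{lem:handle} applies.

If $n\geq3$, then in each of the two trees at most one leaf is a child of the top node. So some leaf $x$ is a child of neither top node. Lemmas~\ref{lem:handle} and~\ref{lem:leaf} give
\[
N\sim T^x\sim M+x\qquad\text{and}\qquad N'\sim T'^x\sim M'+x
\]
for tier-1 networks $M$ and $M'$ on $X\setminus\{x\}$. By induction $M\sim M'$, and so $M+x\sim M'+x$ by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Higher tiers}
When there are more reticulations, we can remove the handle itself.

\begin{theorem}\label{thm:main}
For every leaf set $X$ and every $k>0$, any two tier-$k$ networks on $X$ are connected by a sequence of distance-2 head moves.
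\end{theorem}
\begin{proof}
We use induction on $k$. Proposition~\ref{prop:one} covers $k=1$, and Observation~\ref{obs:small} covers $(n,k)=(1,2)$. In every other case, let $N$ and $N'$ be the two networks and fix a leaf $x$. Lemmas~\ref{lem:key} and~\ref{lem:handle} give $N\sim M^x$ and $N'\sim M'^x$ for networks $M$ and $M'$ on $X$ with $k-1$ reticulations. By induction $M\sim M'$, and so $M^x\sim M'^x$ by Lemma~\ref{lem:lift}.
\end{proof}

As \citet{heading} observed, distance 2 cannot be replaced by distance 1. To see this in our notation, let $n\geq3$ and $k>0$. No reticulation of $M+x$ is adjacent to the root, to the top node $c$, or to $x$. A distance-1 head move therefore leaves the root edge and $(c,x)$ unchanged, and such moves never lead from $M+x$ to a network $M'+y$ with $y\neq x$.

\section{Head move diameter}\label{sec:diam}
The \emph{diameter} of a tier is the largest number of moves needed to get from one of its networks to another. \citet[Section~6]{heading} bounds the head move diameter by $6n+6k-4$ with a separate argument. Here a bound follows by counting the slides in the previous section.

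\begin{theorem}\label{thm:diam}
Let $n\geq2$ and $k>0$. The diameter of tier-$k$ on $n$ leaves is at most $4n+4k-9$ for head moves, and at most $(4n+4k-9)(2n+3k-4)$ for distance-2 head moves.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:main} reaches tier-1 in $k-1$ steps, each of which uses two slides in each of the two networks. Two more slides give both tier-1 networks a handle. The proof of Proposition~\ref{prop:one} then removes $n-2$ leaves. Each leaf costs four slides, because the smaller networks from Lemma~\ref{lem:leaf} already have handles. One last slide is used when two leaves remain. The total is
\[
4(k-1)+2+4(n-2)+1=4n+4k-9.
\]
Each slide takes at most one head move. It takes at most $2n+3k-4$ distance-2 head moves, because the graph $G$ has at most $2n+3k-3$ edges and the head need not visit any of them twice. By Lemma~\ref{lem:lift}, every move in a smaller network gives one move of the same kind in the original tier.
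\end{proof}

\section{Discussion}
The obstacle for local head moves is that a head cannot simply step past its own tail. The proof avoids this obstacle by making two choices. In Lemma~\ref{lem:key}, the tail of the moving edge is not above the other parent, so the head already starts among the side branches. In Proposition~\ref{prop:one}, the leaf to be removed is chosen only after both trees are known, so the one leaf of each tree to which Lemma~\ref{lem:leaf} might not apply is never needed.

We have reproved the connectivity theorem of \citet{heading} and sharpened its diameter bound. The constant-factor conversions between head and tail moves, and the NP-hardness of the head move distance, are separate results of that paper which we have not treated. We do not claim that either bound in Theorem~\ref{thm:diam} is tight.

\end{document}
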